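# A Single Mesocondensate and Supersaturation in a Non-conserving Zero Range Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Zero-Range Process with weak creation and occupation-dependent evaporation is critical over a whole range of parameters. Angel, Evans, Levine and Mukamel derived its phase diagram from a mean-field approximation, which they expected to be exact on the fully-connected lattice. We analyse the true steady state and prove that part of that diagram is incorrect. Parts of its two critical phases are replaced by two new phases. In one, a single mesocondensate carries the excess mass. In the other, the fluid is supersaturated and evaporation takes place through rare condensates. We obtain the condensate sizes, including prefactors, and the corrected boundary of Critical Phase A.

## 1. Introduction

In real-space condensation a large share of the particles in a system gathers on one site. The standard model is the Zero-Range Process (ZRP), in which a site holding $n$ particles emits one at rate $u(n)=1+b/n$ [1]. For $b>2$ it condenses above the density $\rho_c=1/(b-2)$. The steady state factorises, and the onset of condensation on $L$ sites is known in detail [2, 3]. In particular, for $b>3$ a condensate forms when the excess over $\rho_cL$ passes $\sigma\sqrt{(b-3)L\ln L}$, where $\sigma^2$ is the single-site variance at criticality [3].

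Angel, Evans, Levine and Mukamel [4, 5] added creation at rate $L^{-s}$ and evaporation at rate $(n/L)^k$. The steady state then no longer factorises, and they approximated it by a product. Of the five phases found in [5], two have density $\rho_c$:

- In Critical Phase A, $kb/(k+1)\le s<k$, the occupation distribution is a power law cut off at $L^{(k-s)/(k+1-b)}$.
- In Critical Phase B, $2k/(k+1)<s<kb/(k+1)$, it also has a weak peak near $L^{k/(k+1)}$. The peak describes subextensive "mesocondensates".

For $s>(2k+1)/(k+1)$ a typical configuration is predicted to contain no mesocondensate.

In this work we remove the approximation. For $b>3$ and $k>\max(b-1,1+\sqrt2)$ the outcome is as follows; the theorem of Section 3 also treats $2<b\le3$.

- For $(2k+1)/(k+1)<s<1+k/2$, a typical configuration contains exactly one mesocondensate, of size $L^{1-(s-1)/k}$.
- For $1+k/2<s<(k+b-1)/2$, the fluid holds an excess $\sigma\sqrt{(k+b-1-2s)L\ln L}$. Almost all evaporation occurs during the rare times when this excess sits on one site.
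- Critical Phase A survives only for $(k+b-1)/2<s<k$.

We know of no earlier analytical treatment of this model beyond mean field. Work on mesocondensates and size-dependent weights [6, 7] concerns conserving models with factorised steady states, and the non-conserving model of [8] has extensive rates. The idea that slow non-conserving dynamics selects among conserving steady states appears in [9]. Our proofs use entropy production [10], the form of the ZRP Dirichlet form given in [11], path arguments of the kind used in [12, 13], and a discrete Stein kernel [14]. All the estimates we need are proved below.

The paper is organised as follows. Section 2 defines the model, Section 3 derives the phases, and Section 4 discusses the result and its limits.

## 2. Definition of the model

A configuration is $\eta=(n_1,\dots,n_L)$. The rates of hopping, creation and evaporation at a site are
$$u(n)=\Big(1+\frac bn\Big)1(n>0),\qquad c=L^{-s},\qquad a(n)=(n/L)^k. \tag{1}$$
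A particle leaving $x$ goes to $y$ with probability $r_{xy}$, where $r$ is doubly stochastic. The geometry enters only through the largest $\lambda$ such that
$$\tfrac12\sum_{x,y}r_{xy}(g_x-g_y)^2\ge\lambda\sum_x(g_x-\bar g)^2 \tag{2}$$
for every vector $g$, where $\bar g$ is its mean. On the fully-connected lattice $\lambda=L/(L-1)$.

Write
$$N=\sum_xn_x,\qquad S=N-\rho_cL,\qquad M=\max_xn_x,\qquad A=\sum_xa(n_x).$$
Let $U_\ell$ and $A_\ell$ be the contributions to $N$ and $A$ from sites with $n_x>\ell$.

The number $N$ increases at rate $cL$ and decreases at rate $A\ge a(N/L)$. Hence there is a unique steady state $\pi$, it is positive, and $N$ has all moments. We write $\langle X;E\rangle$ for the mean of $X1_E$, and $p(n)$ for the occupation distribution of a uniformly chosen site.

The probability currents across any level $N'$ must cancel, so
$$\langle A;N\le N'\rangle=cL\,\pi(N\le N'-1). \tag{3}$$
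Letting $N'\to\infty$ gives the balance equation
$$\Big\langle\sum_xn_x^k\Big\rangle=m^k,\qquad m=L^{1-(s-1)/k},\qquad a(m)=cL. \tag{4}$$
Thus $\hat p(n)=L^{s-k}n^kp(n)$ is a probability distribution. It describes the site at which a typical evaporation occurs, and so locates the cut-off or peak of $p$.

The critical distribution of the conserving ZRP is
$$\nu(n)=\frac{b-1}{b}\prod_{i=1}^n\frac1{u(i)}\simeq(b-1)\Gamma(b)\,n^{-b}. \tag{5}$$
Its mean is $\rho_c$. For $b>3$ its variance is $\sigma^2=(b-1)^2/[(b-2)^2(b-3)]$.

## 3. Analysis of the phase diagram

Put
$$\beta=\min(1,b-2),\qquad\alpha=\frac1{1+\beta},\qquad\gamma=\min\Big(\frac k{k+1},\frac{k-1}2\Big).$$
We assume throughout that
$$b>2,\qquad k>b-1,\qquad\alpha<\gamma. \tag{6}$$
The second condition is the one under which [5] finds Critical Phase A. The third follows from it when $b\ge3$. Define
$$s_1=1+k(1-\gamma),\qquad s_2=1+k(1-\alpha),\qquad s_3=k-\alpha(k+1-b).$$
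Then $s_1<s_2\le s_3<k$, and $s_2<s_3$ exactly when $b>3$. Besides $m$ we need the scales
$$m_*=\sigma\sqrt{(k+b-1-2s)L\ln L},\qquad \xi=\left[\frac{L^{k-s}}{(b-1)\Gamma(b)\Gamma(k+1-b)}\right]^{1/(k+1-b)}. \tag{7}$$

**Theorem.** *Assume (6), and let $s_1<s<k$ with $s\ne s_2,s_3$. There is $\epsilon=\epsilon(b,k,s)>0$ such that the following hold as $L\to\infty$ whenever $\lambda\ge L^{-\epsilon}$, and in particular on the fully-connected lattice. In all cases $p(n)\to\nu(n)$ for each $n$, and $\langle N\rangle/L\to\rho_c$.*

*(a) If $s_1<s<s_2$, then $M/m\to1$ and $S/m\to1$ in probability. The second largest occupation is $O(L^{1/(b-1)})=o(m)$ in probability. Under $\hat p$, $n/m\to1$.*

*(b) If $s_2<s<s_3$, then $S/m_*\to1$ and $M/m_*\to0$ in probability. Under $\hat p$, $n/m_*\to1$. For each $\delta\in(0,1)$,*
$$\pi(|M/m_*-1|\le\delta)=(1+o(1))(m/m_*)^k=L^{-(s-s_2)+o(1)}.$$

*(c) If $s_3<s<k$, then $\sum_nn^k|p(n)-\nu(n)e^{-n/\xi}|=o(L^{k-s})$. Under $\hat p$, the law of $n/\xi$ therefore tends to the Gamma distribution of shape $k+1-b$.*

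We use the following conventions. Constants $C$ do not depend on $L$. We write $X\ll Y$ if $X/Y$ is eventually below some negative power of $L$. We write $X\lesssim Y$ if eventually $X\le L^{C\epsilon}Y$, with $C$ depending only on $b,k$. A term $O(L^{-\infty})$ is smaller than every power of $L$.

We fix $\epsilon$ so small that the finitely many strict inequalities between exponents used below survive factors $L^{C\epsilon}$. From (6) and $s_1<s<k$,
$$cL\,m\ll1,\qquad L^{1-k}m^2\ll1,\qquad L^{1-k}\ll cL,\qquad k\beta>1,\qquad k>1+2\alpha. \tag{8}$$

### 3.1 Analysis of the region $s_1<s<k$

Let $\zeta^{\pm x}$ be the configuration $\zeta$ with a particle added or removed at $x$. Define
$$g_x(\zeta)=\sqrt{u(\zeta_x+1)\pi(\zeta^{+x})},\qquad V(\zeta)=\sum_x(g_x-\bar g)^2,\qquad D=\sum_\zeta V(\zeta).$$
With $\nu(\eta)=\prod_x\nu(n_x)$ and $f=\pi/\nu$, we have $g_x(\zeta)^2=\nu(\zeta)f(\zeta^{+x})$. So $D$ measures how far $\pi$ is from a mixture of conserving steady states.

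For a probability vector $\theta$ on the sites, put $g_\theta=(\sum_y\theta_yg_y^2)^{1/2}$. This lies between the smallest and largest $g_y$, so
$$(g_\theta-g_{\theta'})^2\le2V. \tag{9}$$

Below, $\mathcal N$ is any event depending only on $N$, and $w=\pi(\mathcal N)$. A primed sum omits one site of maximal occupation.

#### 3.1.1 Sites other than the largest

**Lemma 1.** *For $q\ge0$ and $1\le R\le R'$,*
$$\Big\langle{\sum_x}'n_x^q\,1(R\le n_x\le R');\mathcal N\Big\rangle\le C\Big(wL\sum_jj^{q+1-b}+R'^{\,q+2}D\Big),$$
*where $j$ runs over the powers of two in $[R/2,R']$.*

*Proof.* For $j=1,2,4,\dots$ let $K$ count the sites with at least $j$ particles. Let $X_j$ count the sites with $j\le n_x<2j$ if $K\ge2$, and put $X_j=0$ otherwise. It suffices to prove
$$\langle X_j;\mathcal N\rangle\le C\Phi_j,\qquad\Phi_j=wLj^{1-b}+j^2D.$$
Put $\Omega=\sum_{n_y<j}((n_y+1)/j)^b$ and $\delta=2^{-b-1}$.

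First consider configurations with $X_j>\delta\Omega$. Write $X_j$ as the sum of $1/(K-1)$ over pairs $x\ne y$ with $n_x\ge j$ and $j\le n_y<2j$. For such a pair, move all particles from $y$ to $x$ one at a time, ending at $\eta'$. Let $\zeta^{(i)}$ be the configuration with the moving particle removed and $i-1$ particles left at $y$.

The occupation of $x$ at most triples along this path. Telescoping $\sqrt f$ and using (5) and Cauchy–Schwarz gives
$$\pi(\eta)\le Cj^{-b}\pi(\eta')+Cj\sum_{i=1}^{n_y}(i/j)^b(g_x-g_y)^2(\zeta^{(i)}).$$
Given $x$, $y$ and either $\eta'$ or $\zeta^{(i)}$, there are at most $j$ possible $\eta$. Since $K(\eta')=K-1$, the first term sums to at most $CwLj^{1-b}$. The second sums to at most
$$Cj^2\sum_\zeta\frac1{K(\zeta)}\sum_{x:\,\zeta_x\ge j}\ \sum_{y:\,\zeta_y<2j}\Big(\frac{\zeta_y+1}j\Big)^b\big[(g_x-\bar g)^2+(g_y-\bar g)^2\big].$$
Only $\zeta$ with $\Omega(\zeta)\le K/\delta+1\le CK(\zeta)$ occur, so this is at most $Cj^2D$.

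In the remaining configurations, either $X_j=0$ or
$$X_j\le\delta\Omega\le\delta Lj^{-b}+\tfrac12\sum_{i<j}(i/j)^bX_i,$$
with $i$ running over powers of two. Since $\sum_{i<j}(i/j)^b\Phi_i\le\Phi_j$, induction on $j$ completes the proof. ∎

#### 3.1.2 Entropy production

Put
$$\ell_0=L^{1/(b-1)-\epsilon},\quad R_0=\min(m,\xi),\quad h=\sum_nu(n)p(n)-1,\quad I=\langle M^{-1};M\ge\ell_0\rangle.$$

**Lemma 2.** *We have $h\le C(I+\sqrt D)$ and*
$$D\lesssim cL\,I+cL/R_0+L^{1-k}. \tag{10}$$
*In particular, $D\ll cL$ and $\limsup h\le0$.*

*Proof.* Take $b'\in(b,b+1)$. Put $\psi(n)=\prod_{i\le n}(1+b'/i)$ and $\Psi=\sum_y\psi(n_y)$. Since $\psi(n-1)\ge n$, we have $\psi(n)-u(n)\psi(n-1)\ge b'-b$ for all $n\ge0$. The increments of $\psi$ increase. Hence, for $M\ge1$ and with $\psi'=\psi(M)-\psi(M-1)$,
$$\sum_y\frac{u(n_y)\psi(n_y-1)}{\Psi(\eta^{-y})}\le\frac{\Psi-(b'-b)L}{\Psi-\psi'}\le1+\frac{b'}M\,1\big(\psi'>(b'-b)L\big).$$
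As $\psi'\le CM^{b'-1}$, the indicator forces $M\ge\ell_0$ if $b'$ is close enough to $b$.

The mean of the left side is $\sum_\zeta g_\theta^2$ for $\theta_y=\psi(\zeta_y)/\Psi(\zeta)$. For uniform $\theta$ the same sum is $1+h$. By (9), $\sqrt{1+h}\le\sqrt{1+b'I}+\sqrt{2D}$. Since $h\le b$, the first claim follows.

In the steady state the mean rate of change of $\ln f$ is zero. The sums involved converge: $\pi(\eta^{+x})$ is at least $c\pi(\eta)$ divided by the exit rate from $\eta^{+x}$, so $|\ln f|$ grows at most polynomially in $N$.

For hops, use $\ln t\le2(\sqrt t-1)$. Their contribution is at most $-\sum_\zeta\sum_{x,y}r_{xy}(g_x-g_y)^2\le-2\lambda D$.

For the other moves, use $\ln t\le t-1$. Creation contributes at most $cLh$. Evaporation contributes at most $\sum_x\langle a(n_x+1)/u(n_x+1)-a(n_x)\rangle$. Therefore
$$2\lambda D\le cLh+kL^{-k}\Big\langle\sum_x(n_x+1)^{k-1}\Big\rangle.$$
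Apply (4) to sites above $R_0$ and Lemma 1 to the others. The last mean is at most
$$C\big[m^k/R_0+R_0^{k-1}+L(1+R_0^{k-b})\ln L+R_0^{k+1}D\big].$$
Since $R_0\le m$ and $LR_0^{k+1-b}\le Cm^k$, we obtain
$$D\lesssim cL\,I+cL\sqrt D+cL/R_0+L^{1-k}+cL\,mD.$$
By (8), the last term is absorbed into the left side. The term $cL\sqrt D$ is absorbed at the cost of $(cL)^2\le cL/R_0$. ∎

#### 3.1.3 Exchange between one site and the fluid

Let $\rho_\ell(\mu)$ be the mean of the distribution proportional to $\nu(n)e^{\mu n}$ on $\{0,\dots,\ell\}$. Its derivative in $\mu$ is the variance. So, for fixed $B$ and $|\mu|\le B/\ell$, as $\ell\to\infty$,
$$\rho_\ell(\mu)-\rho_c=O(\ell^{-\beta}\ln\ell), \tag{11}$$
and for $b>3$, by dominated convergence,
$$\rho_\ell(\mu)-\rho_c=(\sigma^2+o(1))\mu+O(\ell^{2-b}). \tag{12}$$

Fix $\ell$ and tag a site $x$. The other sites with more than $\ell$ particles are called *frozen*, and the remaining $J$ sites form the *bath*. An *environment* $\kappa$ specifies $x$, $N$, and the positions and occupations of the frozen sites.

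Let $P_\kappa(n)$ be the probability of this environment together with $n_x=n$. The pair $(\kappa,n)$ fixes $U_\ell$ and the bath mass $H$. Let $Z_\kappa(n)$ be the set of configurations with the same frozen sites, $n$ particles at $x$, and bath mass $H-1$. Each pair $(\zeta,x)$ belongs to at most one such set.

**Lemma 3.** *Let $z=e^\mu$ with $|\mu|\le B/\ell$. There is $C_0=C_0(b,B)$ such that the conditions*
$$(+)\quad H\ge J\rho_{\ell+1}(\mu)+C_0\ell,\qquad\qquad(-)\quad H\le J\rho_\ell(\mu)-C_0\ell$$
*imply, respectively,*
$$\pm\Big(\sqrt{u(n+1)P_\kappa(n+1)}-\sqrt{zP_\kappa(n)}\Big)\ge-e_\kappa(n),\qquad e_\kappa(n)^2\le2\sum_{Z_\kappa(n)}V. \tag{13}$$

*Proof.* Let $\ell'=\ell+1$ in case $(+)$ and $\ell'=\ell$ in case $(-)$. Let $\nu_z(n)\propto\nu(n)z^n$ on $\{0,\dots,\ell'\}$, with mean $\rho$. Define $\tau$ by
$$z\tau(n)\nu_z(n)=\sum_{j>n}(j-\rho)\nu_z(j)=\sum_{i\le n<j}(j-i)\nu_z(i)\nu_z(j).$$
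Then $\tau(\ell')=0$ and
$$u(n)\tau(n-1)-z\tau(n)=n-\rho. \tag{14}$$
Also $\tau(n)\nu(n)$ is within constant factors of $\sum_{n<j\le\ell'}j^{1-b}$. Hence $\tau(n)\le C(n+1)^2$, and (14) gives $|\tau(n)-\tau(n-1)|\le C_1\ell$. Take $C_0=2e^BC_1$, with $C_1\ge1$.

Let $T$ be the sum of $\tau$ over the bath. It is positive on $Z_\kappa(n)$; in case $(-)$ this follows by summing (14). Put $\theta_y=\tau(\zeta_y)/T(\zeta)$ on the bath. Then
$$\sum_{Z_\kappa(n)}g_x^2=u(n+1)P_\kappa(n+1),\qquad \sum_{Z_\kappa(n)}g_\theta^2\ge\sum_\eta\pi(\eta)\sum_{y\in\text{bath}}\frac{u(n_y)\tau(n_y-1)}{T(\eta^{-y})},$$
where $\eta$ runs over the configurations counted in $P_\kappa(n)$. In case $(-)$ equality holds, because $\tau(\ell)=0$.

By (14), the numerators add up to $zT+H-J\rho$. The denominators are within $C_1\ell$ of $T$. So the inner sum is at least $z$ in case $(+)$. In case $(-)$ we have $zT\ge C_0\ell$, and the inner sum is at most $z$.

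Now take $e_\kappa(n)^2=\sum_{Z_\kappa(n)}(g_x-g_\theta)^2$, and use the triangle inequality and (9). ∎

To iterate this estimate, choose numbers $\mu_n$ with $|\mu_n|\le B/\ell$, constant for $n\le\ell$. Choose also sets $\mathcal K_n$ of environments, independent of $n$ in case $(+)$ and non-increasing in case $(-)$. Put
$$P(n)=\frac1L\sum_{\mathcal K_n}P_\kappa(n),\qquad\bar e(n)^2=\frac1L\sum_{\mathcal K_n}e_\kappa(n)^2,\qquad W(n)=\nu(n)e^{\mu_0+\dots+\mu_{n-1}}.$$
If $(\pm)$ holds on $\mathcal K_n$ with $\mu=\mu_n$, Minkowski's inequality gives
$$\pm\Big(\sqrt{u(n+1)P(n+1)}-\sqrt{e^{\mu_n}P(n)}\Big)\ge-\bar e(n). \tag{15}$$

**Lemma 4.** *Let $\ell$ be large and let $d$ be an integer with $\ell<d\le L$. Suppose that $(\pm)$ holds on $\mathcal K_n$ for $n<d$, that $U_\ell\le d$ there for $\ell<n<d$, and that $W\ge\nu/C$ on $[0,d]$. Then for $i\le n\le d$,*
$$\pm\Big(\sqrt{P(n)/W(n)}-\sqrt{P(i)/W(i)}\Big)\ge-\mathcal E,\qquad\mathcal E^2=\frac{Cd^{b+1}D\ln L}L. \tag{16}$$

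*Proof.* By (15), it suffices to bound $\sum_{n<d}\bar e(n)/\sqrt{\nu(n)}$ by $\mathcal E$.

For $n>\ell$, use (13) and $\sum_{\zeta_x>\ell}\zeta_x^b\le U_\ell^b$. These give $\sum_{\ell<n<d}n^b\bar e(n)^2\le2d^bD/L$, and Cauchy–Schwarz finishes this range.

For $n\le\ell$, put $\hat\tau(n)=\tau(n)+\ell\,1(n=\ell)$. We claim that the bath sum of $\hat\tau$ is at most $CT$. In case $(+)$ this holds because $\tau(\ell)\ge\ell/2$. In case $(-)$, (14) gives $\sum_yu(\zeta_y)\tau(\zeta_y-1)\le zT$, and each bath site at level $\ell$ contributes $\ell-\rho$ to the left side.

Fix $\zeta$ and let $\hat T$ be the sum of $\hat\tau$ over all sites with $\zeta_y\le\ell$. For all but at most one of the relevant tagged sites, $\hat\tau(\zeta_x)\le\hat T/2$, and then $\theta_y\le C\hat\tau(\zeta_y)/\hat T$. Use (9) for the exceptional site and $(g_x-g_\theta)^2\le\sum_y\theta_y(g_x-g_y)^2$ for the others. This gives
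$$\sum_x\hat\tau(\zeta_x)(g_x-g_\theta)^2\le C\ell^2V+\frac C{\hat T}\sum_{x,y}\hat\tau(\zeta_x)\hat\tau(\zeta_y)(g_x-g_y)^2\le C\ell^2V.$$
Thus $\sum_{n\le\ell}\hat\tau(n)\bar e(n)^2\le C\ell^2D/L$.

Finally, $\hat\tau(n)\nu(n)\ge(\ell+1-n)\ell^{1-b}/C$, so $\sum_{n\le\ell}1/(\hat\tau(n)\nu(n))\le C\ell^{b-1}\ln\ell$. Apply Cauchy–Schwarz again. ∎

For upper bounds we make the following choice, given $\mathcal N$ and a mass $d_0$. For $n\le\ell$, $\mathcal K_n$ contains all environments in $\mathcal N$. For $n>\ell$, it contains those among them with $U_\ell<d_0$. Then
$$\langle A;\mathcal N\rangle=L^{1-k}\sum_nn^kP(n)+\langle A_\ell;\mathcal N,\,U_\ell\ge d_0\rangle. \tag{17}$$
Since $\sum_iP(i)\le w$, choosing the best $i$ in case $(-)$ of (16) gives
$$\sqrt{P(n)/W(n)}\le\Big(w\Big/\sum_{i\le n}W(i)\Big)^{1/2}+\mathcal E. \tag{18}$$

The next lemma controls the last term of (17). It says that large sites rarely hold much more than the available excess.

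**Lemma 5.** *Fix $\delta\in(0,1)$. Let $L^\alpha\ll d_0\le L$ and $\Lambda=(L/d_0)^{1/\beta}\ll R$. Then*
$$\langle A_R;\,U_R\ge d_0,\ S\le(1-\delta)d_0\rangle\le L^{o(1)}\big[1+\Lambda^2a(d_0)\big]D+O(L^{-\infty}).$$

*Proof.* Put $\ell(d)=\lceil(L\ln^2L/d)^{1/\beta}\rceil$. On the event in question, take the largest $d=2^id_0$ with $U_{\ell(d)}\ge d$. Then $d\le N\le CL$ and $d\le U_{\ell(d)}<2d$.

Fix such a $d$. Put $\ell=\ell(d)$, $\mu=-1/\ell$ and $t=\lceil\ell\ln^2L\rceil$, so that $t=o(R)$ and $t=o(d)$. For a tagged site with $n>R$,
$$H-J\rho_c\le S-(1-\rho_c/\ell)U_\ell\le-\delta d/2.$$
By (11), $L|\rho_\ell(\mu)-\rho_c|=o(d)$. So $(-)$ continues to hold as up to $t$ particles pass from the tagged site to the bath. Iterating (13),
$$P_\kappa(n)\le2e^{-t/\ell}P_\kappa(n-t)+2t\sum_{i=n-t}^{n-1}e_\kappa(i)^2.$$
Multiply by $a(n)$ and sum over $\kappa$ and $n$. Each pair $(\zeta,x)$ occurs at most $t$ times, with $\zeta_x>\ell$, $n\le2\zeta_x$ and $U_\ell(\zeta)<2d$. The total is at most $Ct^2a(d)D+O(L^{-\infty})$.

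Now $t^2a(d)=L^{o(1)}(L/d)^{2/\beta-k}$. Summing over the $O(\ln L)$ values of $d$ gives the claim. ∎

#### 3.1.4 The critical fluid

**Lemma 6.** *Suppose that $R_0^3D=o(L)$, and that $\pi(S\le-\delta L)\to0$ for every $\delta>0$. Then $p\to\nu$ and $\langle N\rangle/L\to\rho_c$.*

*Proof.* For fixed $\ell$, Lemma 1 and (4) give
$$\langle U_\ell\rangle\le C\big(L\ell^{2-b}+R_0^3D+R_0+m^kR_0^{1-k}\big)=CL\ell^{2-b}+o(L).$$
So $n$ is uniformly integrable under $p$. Let $p_\infty$ be a limit point of $p$.

Fix $\mu<0$ and put $3\delta=\rho_c-\rho_\infty(\mu)$. For fixed $\ell,n$ and large $L$, condition $(+)$ holds whenever $S\ge-\delta L$ and the frozen mass is at most $\delta L$. The other environments have probability at most $C\ell^{2-b}/\delta+o(1)$. Also $\bar e(n)^2\le2D\to0$.

In (15) let $L\to\infty$, then $\ell\to\infty$, then $\mu\to0$. This gives $u(n+1)p_\infty(n+1)\ge p_\infty(n)$. But $\sum_nu(n)p_\infty(n)\le1$ by Lemma 2, so all these inequalities are equalities. Hence $p_\infty=\nu$. ∎

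### 3.2 Single Mesocondensate Phase: $s_1<s<s_2$

Here $m\gg L^\alpha$ and $R_0=m$. Take
$$\ell=\big\lceil\max\big(\ell_0,\ L^\epsilon(L/m)^{1/\beta}\big)\big\rceil.$$
Then $\ell\ll L^\alpha$ and $L\ell^{-\beta}\ll m$. For $0<\delta\le1/8$ define
$$E_\delta=\{S-U_\ell\ge\delta m\}\cup\{S\le(1-3\delta)m\}.$$
We first bound $\pi(E_\delta)$ in terms of $D$, and then use that bound to improve the estimate of $D$.

**The fluid cannot hold the excess.** Put $\mu=2b/\ell$ and $t=\lceil\ell\ln^2L\rceil$. Suppose $S-U_\ell\ge\delta m$. By (11), $(+)$ holds while any tagged site gains up to $t$ particles.

If $M\le\ell$, apply Lemma 4 with $d=t$ to the environments with $S\ge\delta m$ and no frozen site. Here $1/W(t)=O(L^{-\infty})$ and $\sum_{i\le\ell}W(i)\le C$. So this case has probability
$$\sum_{i\le\ell}P(i)\le L^{o(1)}\ell^{b+1}D/L+O(L^{-\infty}).$$

If $M>\ell$, tag each of the $K$ sites above $\ell$, with weight $1/K$. For $i>\ell$ we have $u(i+1)/z\le e^{-b/\ell}$. Hence (13) gives
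$$P_\kappa(n)\le2e^{-bt/\ell}P_\kappa(n+t)+2t\sum_{i=n}^{n+t-1}e_\kappa(i)^2.$$
The number $K$ does not change during these steps, so the weights add up to at most one for each $\zeta$. This case therefore has probability at most $4t^2D+O(L^{-\infty})$.

**The excess cannot be small.** Let $\mathcal N=\{S\le S'\}$ with $S'\le(1-2\delta)m$. We have $L\ell^{k+1-b}\le Lm^{k+1-b}\ll m^k$, so Lemma 1 gives
$$\langle A-A_\ell;\mathcal N\rangle\le o(cL)\,w+C\,cL\,\ell^2D.$$
Put $d_0=(1-\delta)m$. If $U_\ell<d_0$, then $A_\ell\le(1-\delta)^kcL$. Otherwise Lemma 5 applies with $R=\ell$. By (3), there is a constant $\vartheta<1$ such that, uniformly in $S'$,
$$\pi(S\le S'-1)\le\vartheta\,\pi(S\le S')+L^{o(1)}\big[(cL)^{-1}+\ell^2\big]D+O(L^{-\infty}).$$
Iterating $\lfloor\delta m\rfloor$ times and adding the two earlier bounds gives
$$\pi(E_\delta)\le L^{o(1)}\big[(cL)^{-1}+\ell^2+\ell^{b+1}/L\big]D+O(L^{-\infty}).$$

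If $\ell=\lceil\ell_0\rceil$, then $\ell^{b+1}/L\le\ell^2$. Otherwise $b>3$ and $\ell\le\sqrt L$, so both $\ell^2$ and $\ell^{b+1}/L$ are at most $\ell^k\lesssim(cL)^{-1}$. In either case
$$\pi(E_\delta)\lesssim\big[(cL)^{-1}+\ell_0^2\big]D+O(L^{-\infty}). \tag{19}$$

**Closing the estimate.** Outside $E_{1/8}$ we have $U_\ell\ge m/2$. For $\ell\le j\le m/4$, Lemma 1 and Markov's inequality give
$$\pi(M\le j,\ E_{1/8}^c)\le C(L\ell^{2-b}+j^3D)/m.$$
Summing over powers of two,
$$\langle M^{-1};E_{1/8}^c\rangle\le C(1+L\ell^{1-b})/m+CmD\lesssim1/m+mD.$$
Insert this and (19) into (10):
$$D\lesssim\big(\ell_0^{-1}+cL\,\ell_0+cL\,m\big)D+cL/m+L^{1-k}.$$
By (8) the bracket is $\ll1$. Hence $D\lesssim cL/m+L^{1-k}$, and so
$$m^2D\ll1. \tag{20}$$

**The mesocondensate.** By (19), (20) and $D\ll cL$, we have $\pi(E_\delta)\to0$ for each $\delta$. By Lemma 1, the sites other than the largest with $\ell<n_x\le2m$ hold a mean mass at most $C(L\ell^{2-b}+m^3D)=o(m)$. Therefore $M\ge(1-5\delta)m$ with probability tending to one.

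Since $\delta$ is arbitrary, the balance equation (4) forces
$$\langle|M^k/m^k-1|\rangle\to0,\qquad\Big\langle{\sum_x}'n_x^k\Big\rangle=o(m^k).$$
This proves the claims about $M$ and $\hat p$. It also gives $U_\ell/m\to1$, and hence $S/m\to1$ by the definition of $E_\delta$.

By Lemma 1, the second largest occupation exceeds $j$ with probability at most $CLj^{1-b}+o(1)$. Lemma 6 applies by (20). This proves (a).

### 3.3 Supersaturated Phase: $s_2<s<s_3$

Here $b>3$, $m\ll\sqrt L$ and $D\ll cL\ll L^{-k/2}$. Put
$$\omega=k+b-1-2s>0,\qquad\ell=\lceil L^{(1-\epsilon)/2}\rceil,\qquad d_0=\lceil L^{1/2+\epsilon}\rceil.$$
By (4), $\pi(M>\ell)\le(m/\ell)^k\to0$, so $M/m_*\to0$. For $d\le d_0$ the error in Lemma 4 satisfies $\mathcal E^2\lesssim L^{(b-1-k)/2}\ll1$.

Fix $v>0$ and choose
$$\sigma^2L\,\mu_n=\begin{cases}vm_*,&n\le\ell,\\ vm_*-n,&\ell<n\le2vm_*,\\ 0,&n>2vm_*.\end{cases}$$
Then, uniformly for $n\le2vm_*$,
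$$W(n)=(1+o(1))\,\nu(n)\,L^{\omega[v^2-(v-n/m_*)^2]/2}, \tag{21}$$
and $W(n)=(1+o(1))\nu(n)$ for larger $n$.

When no site is frozen, (12) gives
$$H-J\rho_\ell(\mu_n)=S-n-\sigma^2L\mu_n+o(m_*), \tag{22}$$
and likewise with $\rho_{\ell+1}$. Frozen sites only lower the left side.

**Lower bound on the excess.** Let $\mathcal N=\{S\le(v-\delta)m_*\}$ with $\delta>0$. By (22), $(-)$ holds for all $n$, so (18) gives $P(n)\le CW(n)$ for $n\le d_0$. By Lemma 5, the last term of (17) is $L^{o(1)}D+O(L^{-\infty})=o(cL)$.

Note that $L^{(k+1-b)/2}=L^{k-s-\omega/2}$. The range $2vm_*<n<d_0$ therefore contributes at most $Cd_0^{k+1-b}\ll L^{k-s}$ to $\sum_nn^kP(n)$. Using (21) for the remaining range, we find for each $\delta'\ge0$
$$\sum_{|n/m_*-v|\ge\delta'}n^kP(n)\le L^{k-s}\big(L^{\omega(v^2-1-\delta'^2)/2+o(1)}+o(1)\big). \tag{23}$$
Take $v<1$ and $\delta'=0$. Then $\langle A;\mathcal N\rangle=o(cL)$, and (3) gives $\pi(S\le(v-\delta)m_*-1)\to0$.

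**Upper bound on the excess.** Take $v>1$, and use the environments with $S\ge(v+\delta)m_*$ and no frozen site. By (22), $(+)$ holds for $n\le2vm_*$. Suppose that
$$\sum_{i\le\ell}P(i)=\pi\big(M\le\ell,\ S\ge(v+\delta)m_*\big)$$
stays bounded away from zero along a subsequence. Then Lemma 4 gives $p(n)\ge P(n)\ge W(n)/C$ for $\ell\le n\le2vm_*$.

By (21), the terms with $|n-vm_*|\le\sqrt L$ then contribute at least $L^{k-s+\omega(v^2-1)/2+o(1)}$ to $\sum_nn^kp(n)$. This contradicts (4). Since $\pi(M>\ell)\to0$, we conclude that $S/m_*\to1$.

**The rare condensates.** By (3), the event $S>(1+\delta)m_*$ contributes $o(cL)$ to $\langle A\rangle$. On its complement, use (23) with $v=1+2\delta$ and $\delta'^2>v^2-1$. Since $\delta$ is arbitrary, $n/m_*\to1$ under $\hat p$.

It follows that the mean number of sites with $|n_x/m_*-1|\le\delta$ is $(1+o(1))(m/m_*)^k$. By Lemma 1, sites other than the largest account for at most $C(Lm_*^{1-b}+m_*^2D)$ of this. Relative to $(m/m_*)^k$, these two terms are $L^{-\omega/2+o(1)}$ and at most $m_*^{k+2}/L^k$. Both vanish, which gives the stated probability.

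Lemma 6 applies because $R_0^3D\le d_0^{b+1}D\ll L$. This proves (b).

### 3.4 Critical Phase A: $s_3<s<k$

Here $1\ll\xi\ll L^\alpha$, and $c$ is a constant multiple of $L^{-k}\xi^{k+1-b}$. We first check that
$$\xi^{b+1}D\ll L,\qquad(1+\xi^{2-k\beta})D\ll cL. \tag{24}$$
For $b\ge3$, this follows from $D\ll cL$, $k>2$ and $\xi^{k+2}\ll L^k$.

For $b<3$, we have $\xi\le\min(\ell_0,m)$, so (10) gives $D\lesssim cL/\xi+L^{1-k}$. Then
$$\frac{\xi^{b+1}D}L\lesssim\frac{\xi^{k+1}+\xi^{b+1}}{L^k},\qquad\frac{\xi^{2-k\beta}D}{cL}\lesssim\xi^{1-k\beta}+\xi^{b+1-k(b-1)}.$$
Both are $\ll1$ by (6) and (8).

Put $N_v=L\rho_\infty(-v/\xi)$. For $1\le v\le2$, the variance of the tilted distribution is at least $\xi^{1-\beta}/C$. So for fixed $1\le v<v'\le2$,
$$N_v-N_{v'}\ge(v'-v)L\xi^{-\beta}/C\gg\xi. \tag{25}$$
Take $\ell=\lceil B\xi\rceil$ with $B\ge2k$ fixed. In this subsection the constants $C$ do not depend on $B$, although the $o(1)$ terms may. Truncation at $\ell$ lowers $N_v$ by at most $CL\ell^{2-b}\le CB^{2-b}L\xi^{-\beta}$.

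**Lower bound on $N$.** Fix $1<v<v'<2$. Take $\mu_n=-v/\xi$ and $\mathcal N=\{N\le N'\}$ with $N'\le N_{v'}$. For large $B$, (25) shows that $(-)$ holds for every environment in $\mathcal N$ and every $n$.

Use (17) with $d_0=L^{1+\epsilon}\xi^{-\beta}$. Its last term is $o(cL)$ by Lemma 5 and (24). Lemma 4 with $d=\ell+1$ has $\mathcal E\to0$. Put $F(n)^2=n^kP(n)$. Then (18), (5) and (7) give
$$\sum_{n\le\ell}F(n)^2\le\big(v^{b-1-k}w+o(1)\big)L^{k-s},\qquad\xi F(\ell+1)^2\le\big(CB^ke^{-B}w+o(1)\big)L^{k-s}.$$

For $n>\ell$, (15) gives $F(n+1)\le e^{-1/(4\xi)}F(n)+(n+1)^{k/2}\bar e(n)$. By Young's convolution inequality and (13),
$$\sum_{n>\ell}F(n)^2\le C\xi F(\ell+1)^2+C\xi^2d_0^kD/L.$$
The last term is $o(L^{k-s})$ by (24).

Choose $B$ so large that $\vartheta=v^{b-1-k}+CB^ke^{-B}<1$. Then (3) becomes
$$\pi(N\le N'-1)\le\vartheta\,\pi(N\le N')+o(1),$$
uniformly in $N'\le N_{v'}$. Iterating, and letting $v'$ approach $1$, we obtain $\pi(N\le N_v)\to0$ for every $v>1$. By (24), Lemma 6 now gives $p\to\nu$ and $\langle N\rangle/L\to\rho_c$.

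**The cut-off.** Again fix $1<v<v'<2$, but now take $\mu_n=-v'/\xi$. Use the environments with $N\ge N_v$ and frozen mass at most $(N_v-N_{v'})/2$. By (25), they satisfy $(+)$ for $n\le\ell$.

The balance equation gives $\langle U_\ell\rangle\le m^k\ell^{1-k}\le CB^{1-k}L\xi^{-\beta}$. By Markov's inequality, $P(0)\ge\nu(0)-CB^{1-k}-o(1)$. Lemma 4 then yields
$$p(n)\ge\big(1-CB^{1-k}-o(1)\big)\nu(n)e^{-v'n/\xi},\qquad n\le B\xi.$$
Let $L\to\infty$, then $B\to\infty$, then $v'\to1$. We obtain $p(n)\ge(1-o(1))\nu(n)e^{-n/\xi}$, uniformly for bounded $n/\xi$.

By (4) and (7), both $\sum_nn^kp(n)$ and $\sum_nn^k\nu(n)e^{-n/\xi}$ equal $(1+o(1))L^{k-s}$. The lower bound therefore exhausts the $k$th moment. This proves (c), and with it the theorem. ∎

### 3.5 Summary of phase diagram

The table lists the three phases. The last column is the power of $L$ giving the typical occupation under $\hat p$.

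| Phase | Range | Large occupations | Exponent |
|---|---|---|---|
| Single Mesocondensate | $s_1<s<s_2$ | one site with $m$ particles | $1-(s-1)/k$ |
| Supersaturated ($b>3$) | $s_2<s<s_3$ | one site with $m_*$ particles, with probability $(m/m_*)^k$ | $1/2$ |
| Critical Phase A | $s_3<s<k$ | $p(n)\simeq\nu(n)e^{-n/\xi}$ | $(k-s)/(k+1-b)$ |

The mean-field exponent of [5] is
$$\min\Big(\frac k{k+1},\ \frac{k-s}{k+1-b}\Big).$$
It is strictly too large throughout the first two phases. The lower boundary of Critical Phase A moves from $kb/(k+1)$ up to $s_3$.

For $b\ge3$ we have $s_1<2<kb/(k+1)$. The theorem then covers all of the proposed Critical Phase A apart from the boundary lines, and only a fraction $(k+1)/(2k)$ of that interval survives. Where it survives, (7) fixes the constant in the cut-off, which [5] leaves undetermined.

The simulations of Critical Phase A in [5] use $b=2.6$, $k=3$ and $s=2$. For these values $s_1=7/4$ and $s_2=s_3=17/8$. That point therefore lies in the Single Mesocondensate Phase, with $m=L^{2/3}$ in place of a cut-off at $L^{5/7}$. The two scales differ by a factor $L^{1/21}$, which is only about $1.5$ at the sizes simulated there.

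### 3.6 Nearest Neighbour Hopping

Consider a periodic hypercubic lattice of dimension $\mathsf d$, with symmetric or totally asymmetric hops along each axis. Fourier analysis of (2) shows that $\lambda$ is of order $L^{-2/\mathsf d}$. The theorem therefore also holds on these lattices once $\mathsf d>2/\epsilon(b,k,s)$. It does not cover the one-dimensional ring.

## 4. Discussion

We have determined the phases of the non-conserving ZRP for $s_1<s<k$ without a factorisation assumption. The mean-field theory gives the correct density and the correct limit of $p(n)$ at fixed $n$. For $s<s_3$ it fails at large occupations, which is where the critical phases differ from one another.

The reason can be seen heuristically for $b>3$. A site that collects $n$ particles takes them from a finite fluid, and this lowers the chemical potential by about $n/(\sigma^2L)$. Its weight is reduced by a factor $\exp(-n^2/2\sigma^2L)$, which a product measure omits. The omission matters once the predicted cut-off exceeds $\sqrt L$, that is, for $s<s_3$. As $s$ decreases to $s_2$, the excess $m_*$ reaches the condensation threshold $\sigma\sqrt{(b-3)L\ln L}$ of [3], and a condensate becomes typical.

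We have proved nothing for $s\le s_1$, for $s\ge k$, on the lines $s=s_2$ and $s=s_3$, or outside (6). For $k\ge1+\sqrt2$ we have $s_1=(2k+1)/(k+1)$, which is where the mean-field number of mesocondensates reaches one. We expect this line to be the true lower boundary of the Single Mesocondensate Phase. Proving this, and establishing the phases with many mesocondensates below it, remain open.

## References

[1] M. R. Evans and T. Hanney, *J. Phys. A* **38**, R195 (2005).

[2] M. R. Evans, S. N. Majumdar and R. K. P. Zia, *J. Stat. Phys.* **123**, 357 (2006).

[3] I. Armendáriz, S. Grosskinsky and M. Loulakis, *Stoch. Proc. Appl.* **123**, 3466 (2013); arXiv:0912.1793.

[4] A. G. Angel, M. R. Evans, E. Levine and D. Mukamel, *Phys. Rev. E* **72**, 046132 (2005); cond-mat/0503487.

[5] A. G. Angel, M. R. Evans, E. Levine and D. Mukamel, *J. Stat. Mech.* P08017 (2007); arXiv:0705.4042.

[6] Y. Schwarzkopf, M. R. Evans and D. Mukamel, Zero-range processes with multiple condensates: statics and dynamics, arXiv:0801.4501.

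[7] J. Blank, P. Chleboun, S. Grosskinsky and W. Jatuviriyapornchai, Condensation in stochastic lattice gases with size-dependent stationary weights, arXiv:2603.00806.

[8] P. Grange, Non-conserving zero-range processes with extensive rates under resetting, arXiv:1910.05991.

[9] O. Cohen and D. Mukamel, Non-equilibrium ensemble inequivalence and density large deviations in the ABC model, arXiv:1403.4771.

[10] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, *Commun. Math. Phys.* **118**, 31 (1988).

[11] J. Hermon and J. Salez, A version of Aldous' spectral-gap conjecture for the zero range process, arXiv:1808.00325.

[12] P. Diaconis and D. Stroock, *Ann. Appl. Probab.* **1**, 36 (1991).

[13] I. Armendáriz, S. Grosskinsky and M. Loulakis, Metastability in a condensing zero-range process in the thermodynamic limit, arXiv:1507.03797.

[14] C. Stein, *Approximate Computation of Expectations* (Institute of Mathematical Statistics, 1986).
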